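\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}

\title{Odd holes of widely different lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl showed that bounded clique number and large
chromatic number force an odd hole longer than any fixed constant. We show that the
constant can be replaced by any fixed multiple of the length of the shortest odd hole.
When there are no short odd cycles we obtain explicit bounds. In particular, a graph
with large girth $g$ and large chromatic number $k$ has an odd hole of length
$k^{\Omega(g)}$, which is best possible up to the constant in the exponent.
\end{abstract}

\section{Introduction}
Graphs are finite and simple, and $\chi(G)$ and $\omega(G)$ denote chromatic number
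and clique number. A {\em hole} is an induced cycle of length at least four. The
strongest of Gy\'arf\'as' three conjectures on holes~\cite{gyarfas} was proved by
Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd}, following earlier work
in~\cite{odd,long}:

\begin{thm}\label{csss}
For all $\kappa,\ell$ there exists $c$ such that every graph $G$ with
$\omega(G)\le\kappa$ and $\chi(G)>c$ has an odd hole of length at least $\ell$.
\end{thm}

Scott and Seymour went on to find holes in every residue class~\cite{residue}, and
holes of many consecutive lengths in triangle-free graphs~\cite{consec}. In all of
these results the number $c$ depends on how long the holes are required to be. So they
leave open whether the chromatic number is bounded, independently of $g$, when all odd
holes have length between $g$ and $10g$. Our first theorem shows that it is.

\begin{thm}\label{ratio}
For all integers $\kappa,K\ge1$ there exists $c$ with the following property. Every
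graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>c$ has an odd hole of some length
$g\ge K$, and an odd hole of length at least $Kg$.
\end{thm}

If short odd cycles are excluded, we can say how fast the ratio grows.

\begin{thm}\label{oddgirth}
Let $j,g,\ell$ be positive integers with $6^j\le g\le\ell$. If every odd cycle of $G$
has length at least $g$, and every odd hole has length at most $\ell$, then
$\chi(G)\le4500\,j\,(\ell/g)^{1/j}$.
\end{thm}

With $j=1$, this bounds the chromatic number of triangle-free graphs with no hole of
length five by a linear function of $\ell$; the bound from~\cite{longodd} is cubic.
Taking $j=\lfloor\chi(G)/9000\rfloor$ shows that the ratio of the longest odd hole to
the shortest is exponential in $\chi(G)$, provided that $g\ge6^j$. If short even cycles
are excluded as well, we obtain the correct type of growth.

\begin{thm}\label{girth}
Let $t,\ell$ be positive integers. If $G$ has girth more than $4t+16$, and every odd
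hole has length at most $\ell$, then $\chi(G)\le304\,\ell^{1/t}$.
\end{thm}

Erd\H{o}s~\cite{erdos} found graphs with girth $g$, chromatic number at least $k$ and
only $k^{O(g)}$ vertices, so the exponent in \ref{girth} is right up to a constant
factor. For cycles that need not be induced, more is known: see Sudakov and
Verstra\"ete~\cite{sv}, Kostochka, Sudakov and Verstra\"ete~\cite{ksv}, and Liu and
Montgomery~\cite{lm}.

These theorems fall short of the main open question in this direction. A set $F$ of
integers is {\em constricting} if bounded clique number and large chromatic number
force a hole with length in $F$. Scott and Seymour ask whether every set of positive
lower density is constricting (this is one half of conjecture 12.5 of~\cite{survey}).
That would follow if, in \ref{ratio}, we could obtain holes of every length between $g$
and $Kg$. We obtain only one hole of length $g$ and one of length at least $Kg$, and
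this does not show any new set to be constricting. Nor do we know whether $Kg$ can be
replaced by $g^K$. Polynomial growth is the most one could hope for: for fixed $k$,
iterated generalized Mycielski graphs have chromatic number $k$, odd girth $g$ and
$O(g^{k-2})$ vertices (a theorem of Stiebitz; see~\cite{gjs}).

We need some notation. For $X\subseteq V(G)$ we write $\chi(X)$ for $\chi(G[X])$, and
call $X$ {\em connected} if $G[X]$ is. Two sets are {\em anticomplete} if they are
disjoint and no edge joins them. The set of vertices within distance $\rho$ of a vertex
$v$, or of a set $Z$, is denoted by $N^\rho[v]$ or $N^\rho[Z]$, and $\chi^\rho(G)$ is
the maximum of $\chi(N^\rho[v])$ over all $v$. Distances are taken in $G$ unless we say
otherwise. A {\em ball of radius $r$} is a set $X$ containing a vertex, its
{\em centre}, that is joined to every vertex of $X$ by a path of $G[X]$ of length at
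most $r$. We say that $G$ is {\em $\tau$-bounded} if every induced subgraph with clique
number less than $\omega(G)$ has chromatic number at most $\tau$.

The proofs go as follows. In section 2 we show how to complete certain induced paths to
odd holes, with control of the length in both directions. In section 3 we deduce that,
if there is no long odd hole, a set carrying much of the chromatic number can be
dismantled by deleting few balls from each component. Section 4 colours such sets and
proves \ref{oddgirth} and \ref{girth}. For \ref{ratio}, section 3 gives us many balls of
large chromatic number whose radius is a small fraction of the shortest odd hole, and in
section 5 we use them to build an odd hole that is too short.

\section{Frames}
The ingredients of this section (two successive breadth-first searches, gradings and
square edges) come from~\cite{longodd}. The difference is that here the two alternative
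routes of the hole run through the outer search rather than the inner one. As a result
only balls of radius two need to be controlled.

A {\em grading} of a set $C$ is a partition of $C$ into linearly ordered classes. A
vertex is {\em earlier} than another if its class comes strictly before, and the other
is then {\em later}. A {\em frame} in $G$ is a set $C\subseteq V(G)$, with a grading
into stable sets, together with the following for each $u\in C$: neighbours $b(u),d(u)$
of $u$ outside $C$, and a set $T(u)\subseteq N^2[u]$ with $b(u)\in T(u)$ and
$|T(u)|\le2$. We require that:
\begin{itemize}
\item $b(u)$ has no neighbour in $C$ that is later than $u$;
\item if $u$ is earlier than $v$ and $v\notin N^2[T(u)]$, there is an induced path
$S(u,v)$ between $b(u)$ and $d(v)$ whose interior is anticomplete to $C$; and
\item the parity of the length of $S(u,v)$ depends only on $v$.
\end{itemize}
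The frame has {\em span} at most $\sigma$ if all these paths have length at most
$\sigma$.

\begin{thm}\label{getframe}
Let $w\ge\max(1,\chi^2(G))$. Let $V_0$ be a ball of radius $r$, all of whose vertices
have distance exactly $s+1$ from some vertex $y$. Then there is a frame
$C\subseteq V_0$ of span at most $2s+r$, with $\chi(C)\ge(\chi(V_0)-4w)/(8w)$.
\end{thm}
\Proof
We may assume that $\chi(V_0)>4w$, and hence $s\ge2$. Let $L_i$ be the set of vertices
at distance $i$ from $y$. Choose $z\in L_s$ adjacent to the centre of $V_0$, and
$z'\in L_{s-1}$ adjacent to $z$. Let $M_i$ be the set of vertices at distance $i$ from
$z$ in $G[V_0\cup\{z\}]$. There exists $t\le r$ with $\chi(M_{t+1})\ge\chi(V_0)/2$. Put
$C_0=M_{t+1}\setminus N^2[\{z,z'\}]$. Then $\chi(C_0)\ge\chi(V_0)/2-2w>0$, and so
$t\ge2$. The set $A=M_0\cup\cdots\cup M_{t-1}$ is anticomplete to $C_0$. Number its
vertices $a_1,\ldots,a_n$, listing $M_0$ first, then $M_1$, and so on.

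Let $B$ be the set of vertices in $L_s$ with a neighbour in $C_0$. For $b\in B$, choose
a neighbour $b'\in L_{s-1}$, and let $R_b$ be a shortest path from $b$ to $z$ in the
subgraph induced on
$$\{b,b',z,z'\}\cup L_0\cup\cdots\cup L_{s-2}.$$
Its length is at most $2s$. Let $f(b)$ be the least $i$ such that $b$ is adjacent to
$a_i$, or $\infty$ if there is none. Divide $B$ into four parts, according to the parity
of the length of $R_b$ and whether $f(b)$ is finite. For one part $B_1$, the set $C_1$
of vertices in $C_0$ with a neighbour in $B_1$ satisfies $\chi(C_1)\ge\chi(C_0)/4$.

For each $v\in C_1$ we define $b(v)$, $d(v)$ and a path $Q_v$ from $d(v)$ to $z$.
\begin{itemize}
\item Suppose that $f$ is infinite on $B_1$. Order $B_1$ arbitrarily, let $b(v)$ be the
first neighbour of $v$ in $B_1$, and grade $C_1$ by $b(v)$. Let $d(v)$ be a neighbour
of $v$ in $M_t$, and let $Q_v$ be a shortest path from $d(v)$ to $z$ in
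$G[V_0\cup\{z\}]$.
\item Suppose that $f$ is finite on $B_1$. Let $b(v)=d(v)$ be a neighbour of $v$ in
$B_1$ with $f$ maximum, and grade $C_1$ by $f(b(v))$, with larger values earlier. Let
$Q_v$ go from $d(v)$ to $a_{f(d(v))}$, and then follow a shortest path of $G[A]$ to $z$.
\end{itemize}
In both cases $Q_v$ is induced, has length at most $t$, and lies in $A$ apart from
$d(v)$. Moreover, if $u$ is earlier than $v$, then $b(u)$ is nonadjacent to $v$ and has
no neighbour in $V(Q_v)\setminus\{d(v)\}$. (In the second case, this is because every
vertex of that set is some $a_i$ with $i\le f(b(v))<f(b(u))$.)

Each class of the grading lies within distance two of a single vertex, and so is
$w$-colourable. Colour each class with colours $1,\ldots,w$. For some colour, the set
$C$ of all vertices of that colour has $\chi(C)\ge\chi(C_1)/w$. This gives the required
bound, and $C$ is graded into stable sets.

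Put $T(u)=\{b(u),b(u)'\}$. For $u$ earlier than $v$ with $v\notin N^2[T(u)]$, put
$S(u,v)=R_{b(u)}\cup Q_v$. We check that this is an induced path. The interior of
$R_{b(u)}$ is anticomplete to $V_0$, which contains the interior of $Q_v$, and we have
dealt with edges between $b(u)$ and that interior. Since $d(v)\in L_s\cup L_{s+1}$, the
only vertices of $R_{b(u)}$ other than $z$ that it could equal or be adjacent to are
$b(u)$, $b(u)'$ and $z'$. All three have distance at least three from $v$, so this does
not happen. The interior of $S(u,v)$ lies in $A\cup L_0\cup\cdots\cup L_{s-1}$, which is
anticomplete to $C$. Finally, the paths $R_b$ $(b\in B_1)$ all have the same parity.
This proves \ref{getframe}.~\bbox

Given a frame $C$, call an edge $uv$ of $G[C]$ {\em square} if $b(u)$ is nonadjacent to
$v$ and $b(v)$ is nonadjacent to $u$. Let $H$ be the graph on $C$ formed by the square
edges. The first statement below is a form of theorem 2.4 of~\cite{longodd}, and the
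second follows an argument in section 3 of~\cite{residue}.

\begin{thm}\label{active}
Let $C$ be a frame in a $\tau$-bounded graph $G$. Then $\chi(C)\le\tau\chi(H)$.

Moreover, let $\mathcal X$ be a family of nonempty subsets of $C$, such that every
subset of $C$ with chromatic number more than $c$ includes a member of $\mathcal X$. If
$\chi(H)>c+w+1$, then there exist $X\in\mathcal X$ and $Y\subseteq C$ such that:
\begin{itemize}
\item $H[Y]$ is connected and has chromatic number more than $w$;
\item every vertex of $Y$ is earlier than every vertex of $X$; and
\item some vertex of $Y$ has a neighbour in $X$.
\end{itemize}
\end{thm}
\Proof
Take a clique of cardinality $\omega(G)$ in $C$. As the classes are stable, it has a
unique latest vertex $v$. Some vertex $u$ of the clique is nonadjacent to $b(v)$, and
since $u$ is earlier than $v$, the edge $uv$ is square. So a stable set of $H$ includes
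no such clique, and has chromatic number at most $\tau$ in $G$. The first assertion
follows.

Let $A$ be the set of all $v$ that belong to some member of $\mathcal X$ containing no
vertex earlier than $v$. Then $C\setminus A$ includes no member of $\mathcal X$, so
$\chi(C\setminus A)\le c$. Let $A'$ be the set of vertices with a later $H$-neighbour in
$A$. The set $A\setminus A'$ is stable in $H$, and therefore $\chi(H[A'])>w$. Let $Y$ be
the vertex set of a component of $H[A']$ with maximum chromatic number, and let $u$ be a
latest vertex of $Y$. It has a later neighbour $v\in A$. Take $X\in\mathcal X$
containing $v$ and no vertex earlier than $v$. This proves \ref{active}.~\bbox

A {\em switch} in a frame $C$ is a triple $(p_1,p_2,X)$, where $p_1p_2$ is a square
edge, $X\subseteq C$ is connected, every vertex of $X$ is later than both $p_1$ and
$p_2$, and $p_2$ has a neighbour in $X$ while $p_1$ does not. Its {\em core} is
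$Z=\{p_1,p_2\}\cup T(p_1)\cup T(p_2)$. Note that $|Z|\le6$ and $Z\subseteq N^3[p_2]$.

\begin{thm}\label{close}
Let $(p_1,p_2,X)$ be a switch with core $Z$, in a frame of span at most $\sigma$. Let
$v\in X\setminus N^2[Z]$, and let $P$ be an induced path of length $m$ from $p_2$ to
$d(v)$ with interior in $X$. Then $G$ has an odd hole of length at least $m+2$ and at
most $m+\sigma+2$.
\end{thm}
\Proof
The vertex $d(v)$ is anticomplete to $Z$, and $b(p_1),b(p_2)$ are anticomplete to $X$.
Hence $P$, $S(p_2,v)$ and the edge $p_2b(p_2)$ form a hole. Also $p_1$ is anticomplete
to $X$, and $b(p_1)$ is nonadjacent to $p_2$. Hence $P$, $S(p_1,v)$ and the edges
$p_2p_1,p_1b(p_1)$ form a hole. The two holes have opposite parity, and both lengths lie
in the stated range. This proves \ref{close}.~\bbox

\section{Deleting balls}
Fix an integer $\rho\ge2$. The empty set has {\em $\rho$-depth} zero. For an integer
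$n\ge1$, a set $X\subseteq V(G)$ has {\em $\rho$-depth at most $n$} if, for the vertex
set $D$ of each component of $G[X]$, there exists $x\in V(G)$ such that
$D\setminus N^\rho[x]$ has $\rho$-depth at most $n-1$. The $\rho$-depth is the least such
$n$. Two facts follow by induction on $n$. A set covered by $n$ of the sets $N^\rho[x]$
has $\rho$-depth at most $n$, and a set of $\rho$-depth at most $n$ has chromatic number
at most $n\chi^\rho(G)$.

The next proof is Gy\'arf\'as' path argument~\cite{gyarfas}, taken $\rho$ steps at a
time and run in every component.

\begin{thm}\label{depth}
Let $\ell\ge1$, and let every odd hole of $G$ have length at most $\ell$. If
$(p_1,p_2,X)$ is a switch in a frame, then $X$ has $\rho$-depth at most $3\ell/\rho+8$.
\end{thm}
\Proof
Let $Z$ be the core. Call $(Q,D)$ a {\em state} if $Q$ is an induced path from $p_2$ to
a vertex $x$, with all vertices other than $p_2$ in $X$; $D\subseteq X\setminus V(Q)$ is
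connected; and $x$ is the unique vertex of $Q$ with a neighbour in $D$. Put
$n_0=\lceil\ell/(\rho-1)\rceil+6$.

\medskip\noindent
(1) {\em If $(Q,D)$ is a state and $Q$ has at least $\ell$ vertices, then $D$ has
$\rho$-depth at most $n_0$.}

\medskip\noindent
Let $Q_0$ be the set of the first $\ell$ vertices of $Q$, and suppose that some $v\in D$
lies outside $N^2[Z\cup Q_0]$. There is an induced path from $p_2$ to $d(v)$ inside
$V(Q)\cup D\cup\{d(v)\}$. Since $d(v)$ is anticomplete to $Q_0$, this path contains all
of $Q_0$, and so has length at least $\ell$. By \ref{close} there is an odd hole of
length more than $\ell$, a contradiction. Thus $D\subseteq N^2[Z\cup Q_0]$. Cutting
$Q_0$ into subpaths with at most $\rho-1$ vertices, we see that $D$ is covered by $n_0$
sets of the form $N^\rho[x]$. This proves (1).

\medskip\noindent
(2) {\em If $i\ge0$, and $(Q,D)$ is a state such that $Q$ has at least $\ell-i\rho$
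vertices, then $D$ has $\rho$-depth at most $n_0+i$.}

\medskip\noindent
We use induction on $i$, and by (1) may assume that $i\ge1$. Let $x$ be the last vertex
of $Q$, and let $D'$ be the vertex set of a component of $G[D\setminus N^\rho[x]]$.
Extend $Q$ by a shortest path of $G[D\cup\{x\}]$ from $x$ to a vertex with a neighbour
in $D'$. This adds at least $\rho$ vertices, and gives a path $Q'$ such that $(Q',D')$
is a state. So each such $D'$ has $\rho$-depth at most $n_0+i-1$. This proves (2).

\medskip
Apply (2) to the one-vertex path $p_2$ and the set $X$, with $i=\lceil\ell/\rho\rceil$.
Since $\ell/(\rho-1)\le2\ell/\rho$, this proves \ref{depth}.~\bbox

\begin{thm}\label{transfer}
Let $w,\tau,\ell\ge1$ and $c\ge0$. Let $G$ be $\tau$-bounded, with $\chi^2(G)\le w$ and
with no odd hole of length more than $\ell$. Suppose that every set of $\rho$-depth at
most $3\ell/\rho+8$ has chromatic number at most $c$. Then
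$$\chi(G)\le16w\tau(c+2w+1)+8w.$$
\end{thm}
\Proof
Suppose not. Take a breadth-first search in a component of maximum chromatic number.
Some level has a component with chromatic number at least $\chi(G)/2$, and its vertex
set is a ball of some radius. By \ref{getframe} there is a frame $C$ with
$\chi(C)>\tau(c+2w+1)$. Apply \ref{active}, with $c+w$ in place of $c$, to the family of
connected subsets of $C$ with chromatic number more than $c+w$. Let $X,Y$ be the sets
it provides.

\medskip\noindent
(1) {\em There is a connected set $X'\subseteq X$ with $\chi(X')>c$, such that some
vertex of $Y$ has a neighbour in $X'$ and some vertex of $Y$ has none.}

\medskip\noindent
We argue as in theorem 2.2 of~\cite{longodd}. If $X$ will not do, every vertex of $Y$
has a neighbour in $X$. Fix $y\in Y$, and let $X_1$ be the vertex set of a component of
$G[X\setminus N^1[y]]$ with maximum chromatic number. Then $\chi(X_1)>c$. If some vertex
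of $Y$ has a neighbour in $X_1$, take $X'=X_1$. Otherwise choose $x\in X$ adjacent to
$y$ and with a neighbour in $X_1$, and take $X'=X_1\cup\{x\}$. Since $\chi(Y)>w$, some
vertex of $Y$ is nonadjacent to $x$. This proves (1).

\medskip
As $H[Y]$ is connected, it has an edge $p_1p_2$ such that $(p_1,p_2,X')$ is a switch.
Then \ref{depth} gives $\chi(X')\le c$, a contradiction. This proves
\ref{transfer}.~\bbox

Taking $\rho=2$ gives $\chi(G)=O(\ell\tau w^2)$, in place of the bound
$O(\ell^3\tau^3w^8)$ in theorem 3.2 of~\cite{longodd}.

\section{Colouring sets of small depth}
The bound $n\chi^\rho(G)$ for a set of $\rho$-depth $n$ can be much improved if larger
balls also have small chromatic number. We colour the deleted balls in order, without
looking ahead, and open a new palette only after enough witnesses have accumulated. This
device is borrowed from on-line colouring (compare~\cite{lst,kierstead}). The conclusion
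is a weaker analogue of a theorem of Kierstead, Szemer\'edi and Trotter~\cite{kst}, with
depth in place of the number of vertices.

\begin{thm}\label{online}
Let $\rho\ge2$ and $h,j\ge1$ be integers, and let $X\subseteq V(G)$ have $\rho$-depth
less than $h^j$. Then $\chi(X)\le hj\chi^R(G)$, where $R=6^{j-1}\rho$.
\end{thm}
\Proof
Unfolding the definition of depth gives a rooted forest, and for each node $t$ a vertex
$x_t$ and a set $B_t\subseteq N^\rho[x_t]$, such that:
\begin{itemize}
\item the sets $B_t$ are pairwise disjoint and have union $X$;
\item if $s\ne t$ and an edge joins $B_s$ to $B_t$, then one of $s,t$ is an ancestor of
the other; and
\item every path from a root to a leaf has fewer than $h^j$ nodes.
\end{itemize}
Put $R_i=6^i\rho$. We treat the nodes in an order in which each comes after its
ancestors. Some become {\em leaders}, and receive a {\em level} and a {\em label} in
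$\{1,\ldots,h\}$. Every node is assigned to a leader, as follows.

Suppose first that some ancestor $s$ of $t$ is a leader, of level $i$ say, and that
$x_s,x_t$ have distance at most $R_i-\rho$. Then assign $t$ to one such $s$. Otherwise
make $t$ a leader and assign it to itself. Its level is the least $i\ge0$ such that
fewer than $h$ ancestors $s$ of $t$ are leaders of level $i$ with
$x_s\in N^{2R_i+1}[x_t]$. Give $t$ a label that none of those ancestors has.

\medskip\noindent
(1) {\em Every leader has level less than $j$.}

\medskip\noindent
Fix a path from a root to a leaf, and let $n_i$ be the number of leaders of level $i$ on
it. Each leader $t$ of level $i+1$ on the path has at least $h$ ancestors $s$ that are
leaders of level $i$ with $x_s\in N^{2R_i+1}[x_t]$. If $t,t'$ are distinct leaders of
level $i+1$ on the path, then $x_t,x_{t'}$ have distance more than
$R_{i+1}-\rho\ge4R_i+2$. So the corresponding sets of ancestors are disjoint, and
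$n_{i+1}\le n_i/h$. Since $n_0<h^j$, this proves (1).

\medskip
For a leader $s$ of level $i$, let $U_s$ be the union of the sets $B_t$ over all $t$
assigned to $s$. Then $U_s\subseteq N^{R_i}[x_s]$, and so $\chi(U_s)\le\chi^R(G)$ by
(1). Suppose that $s,s'$ are distinct leaders of level $i$, and that an edge joins $U_s$
to $U_{s'}$. Then $s,s'$ lie on a common path from a root to a leaf, and $x_s,x_{s'}$
have distance at most $2R_i+1$, so their labels differ. Thus the sets $U_s$ with a given
level and label are pairwise anticomplete. This proves \ref{online}.~\bbox

\noindent{\bf Proof of \ref{oddgirth}.}\ \
Put $\rho=\lfloor(g-2)/(2\cdot6^{j-1})\rfloor$. Since $g\ge6^j$ we have $\rho\ge2$, and
hence
$$\rho\ge\frac23\cdot\frac{2g/3}{2\cdot6^{j-1}}\ge\frac{g}{6^j}.$$
Let $R=6^{j-1}\rho$. Then $2R+1<g$, so $\chi^R(G)\le2$. Put $\lambda=(\ell/g)^{1/j}\ge1$
and $h=\lfloor66\lambda\rfloor+1\le67\lambda$. Then
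$$3\ell/\rho+8\le11\ell/\rho\le11\cdot6^j\ell/g<h^j.$$
By \ref{online} we may apply \ref{transfer} with $c=2hj$, $w=2$ and $\tau=1$. This gives
$$\chi(G)\le32c+176\le4288j\lambda+176\le4500j\lambda,$$
and proves \ref{oddgirth}.~\bbox

For large girth we adapt the escape strategy that Frankl~\cite{frankl} used in the game
of cops and robbers.

\begin{thm}\label{robber}
Let $d,t\ge1$, let $G$ have girth more than $4t+16$, and let $X\subseteq V(G)$ have
$2$-depth $n<d^t$. Then $\chi(X)\le d+1$.
\end{thm}
\Proof
If not, $G[X]$ has a nonnull subgraph $F$ with minimum degree at least $d+1$. For an
edge $u'u$ of $F$, let $W(u',u)$ be the set of vertices on paths of $F$ of length at
most $t+3$ that start at $u$ and avoid $u'$. Call such a set a {\em branch}.

\medskip\noindent
(1) {\em For $0\le i\le n$ there are vertices $x_1,\ldots,x_i$ and a set $X_i$ of
$2$-depth at most $n-i$, such that $X_i$ includes a branch and is a union of vertex sets
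of components of $G[X\setminus N^2[\{x_1,\ldots,x_i\}]]$.}

\medskip\noindent
Take $X_0=X$. Suppose that $i<n$ and $W(u',u)\subseteq X_i$, and let $D$ be the vertex
set of the component of $G[X_i]$ that includes $W(u',u)$. Choose $x_{i+1}$ such that
$X_{i+1}=D\setminus N^2[x_{i+1}]$ has $2$-depth at most $n-i-1$.

There are at least $d^t$ paths of $F$ of length $t$ that start at $u$ and avoid $u'$.
Extend each of them by three edges of $F$, and take the branch $W(v',v)$, where $v'v$ is
its last edge and $v$ its last vertex. Two vertices in different branches of this kind
are joined by a path of length at least $8$ and at most $4t+12$. By the girth assumption,
their distance in $G$ is more than four. So each set $N^2[x]$ meets at most one of these
branches. Since $i+1<d^t$, one of them, $W(v',v)$ say, avoids
$N^2[\{x_1,\ldots,x_{i+1}\}]$. It is connected and contains $v\in D$, so it lies in $D$,
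and hence in $X_{i+1}$. This proves (1).

\medskip
But then $X_n$ is nonempty and has depth zero, a contradiction. This proves
\ref{robber}.~\bbox

\noindent{\bf Proof of \ref{girth}.}\ \
A shortest odd cycle is induced, so we may assume that $\ell>16$, since otherwise $G$ is
bipartite. Put $d=\lceil(2\ell)^{1/t}\rceil$. Then $3\ell/2+8<2\ell\le d^t$ and
$d+1\le4\ell^{1/t}$. By \ref{robber} we may apply \ref{transfer} with $\rho=2$, $c=d+1$,
$w=2$ and $\tau=1$. Hence $\chi(G)\le32(d+1)+176\le304\,\ell^{1/t}$. This proves
\ref{girth}.~\bbox

\section{Short odd holes}
Let $\phi$ be a nondecreasing function on the nonnegative integers. A graph $G$ is
{\em $(r,\phi)$-controlled} if $\chi(F)\le\phi(\chi^r(F))$ for every induced subgraph
$F$. In such a graph, every set with chromatic number more than $\phi(a)$ includes a
ball of radius $r$ with chromatic number more than $a$. We use the following theorem of
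Scott and Seymour~\cite{residue}.

\begin{thm}\label{ss}
For all $\rho\ge3$, $\ell\ge8\rho^2+6\rho$, $\kappa$ and $\phi$, there exists $c$ such
that every $(\rho,\phi)$-controlled graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>c$
has a hole of length $\ell$.
\end{thm}

There, $c$ depends on $\rho$. We need a statement in which it does not.

\begin{thm}\label{short}
For all $K\ge6$, $w,\tau\ge1$ and $\phi$, there exists $c$ such that the following holds
for every $r\ge1$. If $G$ is $\tau$-bounded and $(r,\phi)$-controlled, with
$\chi^{2K+1}(G)\le w$ and $\chi(G)>c$, then $G$ has an odd hole of length at least $K$
and at most $4r+4$.
\end{thm}
\Proof
Put $c_1=8w\tau(\phi(w)+w+1)+4w$ and $c=\phi(2\phi(c_1)+2)$. There is a vertex $y$ with
$\chi(N^r[y])>2\phi(c_1)+2$. So for some $s$ with $0\le s<r$, the set of vertices at
distance $s+1$ from $y$ has chromatic number more than $\phi(c_1)$. This set includes a
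ball $V_0$ of radius $r$ with $\chi(V_0)>c_1$. By \ref{getframe} there is a frame $C$ of
span at most $3r$ with $\chi(C)>\tau(\phi(w)+w+1)$.

Let $\mathcal X$ consist of the vertex sets of those paths of $G[C]$ of length at most
$r$ whose ends $x,x'$ have distance $2K$ in $G$, and whose vertices all lie in
$N^{2K}[x]$.

\medskip\noindent
(1) {\em Every subset of $C$ with chromatic number more than $\phi(w)$ includes a member
of $\mathcal X$.}

\medskip\noindent
Such a subset includes a ball of radius $r$ with chromatic number more than $w$. Let $x$
be its centre. The ball is not included in $N^{2K}[x]$. Follow a path of length at most
$r$ in the ball, from $x$ to a vertex outside $N^{2K}[x]$, and stop at the first vertex
whose distance from $x$ in $G$ is $2K$. This proves (1).

\medskip
Let $X,Y$ be given by \ref{active}, and let $x,x'$ be the ends of the path corresponding
to $X$. Every vertex with a neighbour in $X$ lies in $N^{2K+1}[x]$, and $\chi(Y)>w$, so
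some vertex of $Y$ has no neighbour in $X$. Hence $H[Y]$ has an edge $p_1p_2$ such that
$(p_1,p_2,X)$ is a switch. Let $Z$ be its core.

One of $x,x'$, say $v$, has distance at least $K\ge6$ from $p_2$. Since
$Z\subseteq N^3[p_2]$, it follows that $v\notin N^2[Z]$. Take an induced path from $p_2$
to $d(v)$ with interior in $X$. Its length is at least $K-1$ and at most $r+2$. Now
\ref{close} gives the required hole. This proves \ref{short}.~\bbox

We can now prove \ref{ratio}, which we restate.

\begin{thm}\label{ratioagain}
For all integers $\kappa,K\ge1$ there exists $c$ such that every graph $G$ with
$\omega(G)\le\kappa$ and $\chi(G)>c$ has an odd hole of some length $g\ge K$, and an odd
hole of length at least $Kg$.
\end{thm}
\Proof
We may assume that $K\ge6$, and we use induction on $\kappa$, the case $\kappa=1$ being
trivial. Let $\mathcal C$ be the class of graphs with clique number at most $\kappa$
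that have no such pair of holes. It is closed under taking induced subgraphs. By the
inductive hypothesis there exists $\tau\ge1$ such that all its members are
$\tau$-bounded.

\medskip\noindent
(1) {\em For every $w\ge1$, the graphs $G\in\mathcal C$ with $\chi^{2K+1}(G)\le w$ have
bounded chromatic number.}

\medskip\noindent
Let $G$ be such a graph. By \ref{csss} we may assume that $G$ has an odd hole of length
at least $K$; let $g$ be the least length of one. Then every odd hole of $G$ has length
less than $Kg$. Put $r=\max(2,\lfloor g/8\rfloor)$. Then $r\ge g/16$, and so
$3Kg/r+8\le48K+8$. Apply \ref{transfer} to each induced subgraph $F$ of $G$, with
$\rho=r$, $\ell=Kg$ and $c=(48K+8)\chi^r(F)$. It follows that $G$ is
$(r,\phi)$-controlled, where
$$\phi(x)=16w\tau\bigl((48K+8)x+2w+1\bigr)+8w.$$
This function does not depend on $g$. If $g<16$, then $r=2$ and $\chi(G)\le\phi(w)$. If
$g\ge16$, then $4r+4<g$, so $G$ has no odd hole with length between $K$ and $4r+4$. Then
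\ref{short} bounds $\chi(G)$ in terms of $K,w,\tau$ alone. This proves (1).

\medskip
By (1), there is a function $\psi$ such that every member of $\mathcal C$ is
$(\rho,\psi)$-controlled, where $\rho=2K+1$. Choose odd integers $g\ge8\rho^2+6\rho$ and
$g'\ge Kg$. By \ref{ss}, a member of $\mathcal C$ with sufficiently large chromatic
number would have holes of both lengths $g$ and $g'$, which is impossible. This proves
\ref{ratioagain}.~\bbox

\end{document}
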